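\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Localization for hierarchical Schr\"odinger type operators without sparseness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operator $H=L+V$, where $L$ is a homogeneous hierarchical Laplacian and $V$ is a random potential carried by a set $I$ of sites. Bendikov, Grigor'yan and Molchanov proved that the spectrum of $H$ is almost surely pure point when $I$ is sparse enough. We prove this for every set $I$ and every $L$, under a weaker assumption on the couplings.

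Under their assumption on the couplings we also obtain dynamical localization at all energies, uniformly in $I$. For the Dyson Laplacian we find the optimal decay exponent of the eigenfunctions.

Two examples mark the limits of the theorem. Singular continuous spectrum can occur for Bernoulli couplings, and also for independent couplings whose densities are bounded, but not uniformly.
\end{abstract}

\tableofcontents

\section{Introduction}

The eigenvalues of a hierarchical Laplacian are infinitely degenerate and the eigenfunctions can be chosen with finite support. A potential destroys this structure. It never creates absolutely continuous spectrum \cite[Corollary 2.1]{SW2}, but it may create singular continuous spectrum. We ask whether this can happen when the potential is random on a prescribed set of sites and vanishes elsewhere.

\subsection{The hierarchical model}

Let $X$ be a countably infinite homogeneous ultrametric space with finite balls. The balls form nested partitions $\Pi_0,\Pi_1,\dots$ of $X$, where $\Pi_0$ consists of singletons. Each ball of rank $r$, that is, each element of $\Pi_r$, has $N_r$ points, and $N_r\ge 2N_{r-1}$. We write $B_r(x)$ for the ball of rank $r$ containing $x$. For $x\ne y$, the distance $\dd(x,y)$ is the cardinality of the smallest ball containing both points.

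Let $P_r$ be the orthogonal projection in $l^2(X)$ which averages over the balls of rank $r$. A \emph{homogeneous hierarchical Laplacian} is an operator
\begin{equation}\label{L}
L=\sum_{r\ge1}c_r(1-P_r),\qquad c_r>0,\qquad \lambda_n:=\sum_{r\ge n}c_r<\infty .
\end{equation}
It equals $\lambda_j$ on the range of $Q_j=P_{j-1}-P_j$, so that $\Spec(L)=\{0\}\cup\{\lambda_j:j\geq1\}$.

The main example is the \emph{Dyson Laplacian} $\mathrm D^\alpha$, $\alpha>0$. Here $X=\{0,1,2,\dots\}$, the balls are the intervals $[kp^r,(k+1)p^r)$ for an integer $p\ge2$, and $\lambda_j=p^{-\alpha(j-1)}$.

Given a set $I\subset X$ and real random variables $\sigma_a$, $a\in I$, called \emph{couplings}, we consider
\begin{equation}\label{H}
H=L+V,\qquad V=-\sum_{a\in I}\sigma_a\delta_a .
\end{equation}
Since $L$ is bounded, $H$ is self-adjoint on the domain of the multiplication operator $V$.

\subsection{Outline}

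Bendikov, Grigor'yan and Molchanov \cite[Theorem 7.3]{BGM} consider i.i.d.\ couplings with a bounded, compactly supported density. They prove that $H$ has almost surely pure point spectrum if $I=\{a_i\}$, the distances $\dd(a_i,y)$ eventually increase, and
\begin{equation}\label{sparse}
\lim_{M\to\infty}\ \sup_{i\ge M}\sum_{j\ge M,\ j\ne i}\dd(a_i,a_j)^{-r}=0\quad\text{for some }0<r<1/3 .
\end{equation}
Such a set has $o(N_n^{r})$ points in $B_n(y)$.

The opposite case $I=X$ is the hierarchical Anderson model. Molchanov \cite{Mol} proved localization for Cauchy couplings when $\sum\sqrt{c_r}<\infty$. Kritchevski \cite{K1,K2} allowed general absolutely continuous laws, in a range which for $\mathrm D^\alpha$ is $\alpha>1/2$. Von Soosten and Warzel \cite{SW1} extended his argument to all exponentially decaying $c_r$, of either sign, with $N_r=2^r$. The resolvent bound in that argument is deterministic, so in its range it can be applied to other sets $I$ as well.

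Our main result, Theorem \ref{main} in Section 4, removes all conditions on $I$ from the theorem of \cite{BGM} and puts no condition on $L$ in their place. It says that $H$ has almost surely pure point spectrum, for every $I$, under either of the following assumptions.
\begin{description}
\item[(A)] $L$ is arbitrary. The couplings are independent and have densities $\rho_a$ such that
\[
\sup_{a\in I}\int\rho_a(v)^\theta\,|v|^{2\theta-2}\,dv<\infty\quad\text{for some }\theta>1 .
\]
\item[(B)] $\sum c_r|\log c_r|<\infty$, and the conditional law of each $\sigma_a$ given the other couplings is absolutely continuous.
\end{description}
The integral condition in (A) means that the densities of $1/\sigma_a$ are bounded in $L^\theta$. It holds for i.i.d.\ couplings with a bounded density and a finite moment of some positive order, in particular for those of \cite{BGM}. It is preserved when the $\sigma_a$ are multiplied by any bounded family of non-zero constants.

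In Section 5 we prove dynamical localization at all energies, uniformly in $I$. For $\mathrm D^\alpha$ we obtain a power rate for every $\alpha>0$. For $I=X$, a bound of a stronger type on eigenfunction correlators is proved in \cite{SW1} under an additional hypothesis. That hypothesis is verified there for $\alpha>1$, for Gaussian couplings with $\alpha>1/2$, and for laws with a Cauchy component.

In Section 6 we show, for $\mathrm D^\alpha$, that there is a basis of eigenfunctions with $\sum_y\dd(0,y)^\gamma|\psi(y)|^2<\infty$ for all $\gamma<2\alpha$, and that $2\alpha$ is optimal. The exponent in \cite{SW1} is $\alpha/4$.

Section 7 contains two examples with singular continuous spectrum. The first shows that the theorem does not extend to i.i.d.\ Bernoulli couplings, even for $\mathrm D^\alpha$. The second shows that neither the uniformity in (A) nor the condition on $c_r$ in (B) can be deleted. We do not decide the case of i.i.d.\ couplings with a merely integrable density when $\sum c_r|\log c_r|=\infty$.

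Sections 2 and 3 prepare the proofs. As in \cite{Mol,K1}, we switch on the levels of $L$ one at a time and use the Simon--Wolff argument \cite{SiWo}. Each level multiplies the amplitude of a solution by a factor $(1-c_rg_r(E))^{-1}$. For a general summable sequence $c_r$, the partial products can be unbounded on a set of energies of positive measure. We show that they nevertheless have moments of high order outside a single small set (Lemma \ref{product}). Independence and a Wegner estimate then prevent the resonances of the next level from gathering where the product is large.

\section{Preliminaries}

We write $|\Delta|$ for the Lebesgue measure of $\Delta\subset\R$ and $\|\cdot\|$ for the norm of $l^2(X)$. Eigenfunctions are taken real. The truncated operators
\[
L_n=\lambda_1-\sum_{r=1}^nc_rP_r,\qquad H_n=L_n+V
\]
are direct sums of finite matrices over the balls of rank $n$. We have $\Spec(L_n)\subset\Spec(L)$ and $\|H-H_n\|\le\lambda_{n+1}$.

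\subsection{Boole's identity and spectral averaging}

Both facts of this subsection are classical, see e.g.\ \cite{AW}. By a \emph{Stieltjes function of mass} $\Gamma$ we mean a finite sum $F(E)=\sum\gamma_j/(e_j-E)$ with real $e_j$, $\gamma_j\ge0$ and $\sum\gamma_j=\Gamma$. Boole's identity reads
\begin{equation}\label{boole}
|\{F>t\}|=|\{F<-t\}|=\Gamma/t,\qquad t>0 .
\end{equation}
For $\gamma_j$ of arbitrary sign it gives $|\{|F|>t\}|\le4\sum|\gamma_j|/t$. Integrating (\ref{boole}) over $t\in(0,1)$ we get, for a Stieltjes function of mass at most $\Gamma$ and an interval $\Delta$ of length one,
\begin{equation}\label{boolelog}
\int_\Delta\min(1,|F|)\,dE\le2\Gamma\,(1+|\log2\Gamma|).
\end{equation}

Let $\mu_a$ be the spectral measure of $\delta_a$ for $H$. We write $\mu_a^v$ when $V(a)=v$ varies and the other values of $V$ are fixed. The spectral averaging formula is
\begin{equation}\label{aver}
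\int_\R\mu_a^v(\Delta)\,dv=|\Delta|\qquad\text{for every Borel set }\Delta .
\end{equation}
It holds equally for $H_n$.

\subsection{A Wegner estimate}

Away from $\Spec(L)$ an eigenfunction must have weight on $I$. This observation is familiar from trimmed Anderson models, cf.\ \cite{ES}, and it gives an estimate which does not depend on $I$.

\begin{lemma}\label{wegner}
Assume \textup{(A)} and put $\theta'=\theta/(\theta-1)$. Let $S$ be a finite union of balls of rank $n$, and let $e_j$ be the eigenvalues of $H_n$ in $l^2(S)$, counted with multiplicity. If $\phi\ge0$ vanishes outside $\{|E|\le K,\ \dist(E,\Spec(L))\ge\eta\}$, then
\[
\E\sum_j\phi(e_j)\le C\eta^{-2}\,\#S\,\|\phi\|_{\theta'} .
\]
Here $C$ depends only on $K$, $\lambda_1$ and the constants in \textup{(A)}.
\end{lemma}

\begin{proof}
A normalized eigenfunction $\psi_j$ with $\phi(e_j)\ne0$ satisfies $\|V\psi_j\|=\|(L_n-e_j)\psi_j\|\ge\eta$. Hence, with spectral measures taken for $H_n$,
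\[
\sum_j\phi(e_j)\le\eta^{-2}\sum_{b\in I\cap S}V(b)^2\int\phi\,d\mu_b .
\]
From $v\delta_b=(H_n-L_n)\delta_b$ we get $v^2\mu_b^v([-K,K])\le(K+\lambda_1)^2$. By H\"older's inequality and (\ref{aver}),
\[
\iint\phi(E)\,v^2\rho_b(-v)\,d\mu_b^v(E)\,dv
\le\|\phi\|_{\theta'}\Big(\int\big(v^2\rho_b(-v)\big)^\theta\mu_b^v([-K,K])\,dv\Big)^{1/\theta}
\le C\|\phi\|_{\theta'} .\qedhere
\]
\end{proof}

\section{Rank one perturbations}

In this section $V$ is an arbitrary real function on $X$. Fix $a\in X$ and put
\[
B_n=B_n(a),\qquad S_n=B_n\setminus B_{n-1},\qquad t_n=c_n/N_n .
\]
On $B_n$, the operator $H_n$ is a rank one perturbation of $H_{n-1}$. The formulas below are a version of the resolvent expansion of \cite{Mol,K1} in which the site $a$ is removed.

Let $\mathcal N$ be the countable set of all eigenvalues of the compressions of $H_n$, $n\ge0$, to $l^2(X\setminus\{a\})$. For $E\notin\mathcal N$ and finitely supported $f$, let $R_nf$ be the finitely supported function which vanishes at $a$ and solves $(H_n-E)R_nf=f$ off $a$. Define
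\begin{gather*}
u_n=\delta_a-R_nL_n\delta_a,\qquad s_n=\sum_xu_n(x),\qquad v_n=R_{n-1}1_{B_n},\qquad w_n=R_{n-1}1_{S_n},\\
g_n=(v_n,1_{B_n})/N_n,\qquad W_n=\|w_n\|/N_n .
\end{gather*}
Thus $u_n$ is supported in $B_n$, $u_n(a)=1$, and $(H_n-E)u_n=0$ off $a$. The function $g_n(E)$ is a Stieltjes function of mass at most $1$. All these objects depend only on the values of $V$ in $B_n\setminus\{a\}$, and $W_n$ depends only on the values in $S_n$.

\begin{lemma}\label{recursion}
For $E\notin\mathcal N$ we have $s_0=1$ and $s_n(1-c_ng_n)=s_{n-1}$. In particular $s_n\neq0$. Moreover,
\begin{equation}\label{ul}
u_l=\delta_a+\sum_{m=1}^l\Big(\sum_{n=m}^lt_n\frac{s_ns_{n-1}}{s_{m-1}}\Big)w_m .
\end{equation}
\end{lemma}

\begin{proof}
Off $a$ we have $(H_{n-1}-E)u_n=c_nP_nu_n=t_ns_n1_{B_n}$. Hence $u_n-u_{n-1}=t_ns_nv_n$, and summation over $X$ gives the recursion for $s_n$.

Next, $(H_n-E)v_n=(1-c_ng_n)1_{B_n}$ off $a$, so $v_{n+1}=(s_n/s_{n-1})v_n+w_{n+1}$. Since $v_1=w_1$, we obtain $v_n=\sum_{m\le n}(s_{n-1}/s_{m-1})w_m$, and (\ref{ul}) follows.
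\end{proof}

Let $\mathcal E=\{E\notin\mathcal N:c_ng_n(E)\to0\}$. By (\ref{boole}) and the Borel--Cantelli lemma, $\mathcal E$ has full Lebesgue measure. For $E\in\mathcal E$ we have $s_n/s_{n-1}\to1$, so we may define
\begin{equation}\label{u}
u_E=\delta_a+\sum_{m\ge1}h_mw_m,\qquad h_m=\sum_{n\ge m}t_n\frac{s_ns_{n-1}}{s_{m-1}} .
\end{equation}
Suppose that $|c_ng_n|\le1/6$ for all $n\ge m$. Then $0<s_n/s_{n-1}\le6/5$ for these $n$, and all terms of $h_m$ have the same sign. Since $N_n\ge2^{n-m}N_m$, we get
\begin{equation}\label{shell}
c_m|s_m|W_m\le\|u_E1_{S_m}\|\le q_m|s_{m-1}|W_m,\qquad q_m:=2\sum_{n\ge m}(3/4)^{n-m}c_n .
\end{equation}
Note that $\sum_{m>n}q_m\le8\lambda_{n+1}$.

\paragraph{The Simon--Wolff criterion}
We use the argument of \cite{SiWo} in the following form.

\begin{lemma}\label{criterion}
$(i)$ If $E\in\mathcal E$, $\psi\in l^2(X)$, $H\psi=E\psi$ and $\psi(a)=1$, then $\psi=u_E$.

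$(ii)$ Suppose that $u_E\in l^2(X)$ for a.e.\ $E$. Then, for a.e.\ value of $V(a)$, the measure $\mu_a$ is pure point and each of its atoms $E$ is a simple eigenvalue with eigenfunction $u_E$.
\end{lemma}

\begin{proof}
$(i)$ Put $\hat h_m=\sum_{r\ge m}c_rP_r\psi(a)$. On $B_m$ we have $(H_{m-1}-E)\psi=\hat h_m$, so $\psi1_{B_m}=u_{m-1}+\hat h_mv_m$. In particular $\psi=\hat h_mw_m$ on $S_m$. Averaging over $B_m$ gives $\hat h_m-\hat h_{m+1}=t_ms_{m-1}+c_mg_m\hat h_m$, that is,
\[
s_{m-1}\hat h_m=t_ms_ms_{m-1}+s_m\hat h_{m+1}.
\]
Now $|\hat h_{m+1}|\le\lambda_1\|\psi\|N_m^{-1/2}$ and $s_m/s_{m-1}\to1$, so $s_m\hat h_{m+1}\to0$. Iterating the last identity we find $\hat h_m=h_m$.

$(ii)$ Let $E\in\mathcal E$ and $u_E\in l^2$. By (\ref{ul}), $u_l\to u_E$ pointwise, and $|u_l|\le|u_E|$ outside a fixed finite set. So $u_l\to u_E$ in $l^2$, and $(H-E)u_E=\kappa(E)\delta_a$ for some number $\kappa(E)$. If $\kappa(E)\ne0$, then $\int(t-E)^{-2}d\mu_a(t)<\infty$, which can happen only on a $\mu_a$-null set.

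By (\ref{aver}), for a.e.\ $V(a)$ the measure $\mu_a$ is carried by $\{E\in\mathcal E:u_E\in l^2\}$. It is therefore carried by the countable set of eigenvalues which have $u_E$ as an eigenfunction. These eigenvalues are simple by $(i)$.
\end{proof}

\paragraph{Estimates in the energy variable}
We now estimate the two factors $W_m$ and $s_{m-1}$ in (\ref{shell}). Let $\mathcal M$ be the centred Hardy--Littlewood maximal operator. The case $f=1$ of the next lemma is essentially a lemma of Molchanov \cite{Mol}, see also \cite{K1}.

\begin{lemma}\label{weight}
Let $e_j$ be the eigenvalues of $H_{m-1}$ in $l^2(S_m)$, counted with multiplicity. For $f\ge0$ and $q>0$,
\[
\int_\R f\,\min(1,q^2W_m^2)\,dE\le4q\Big(\frac1{N_m}\sum_j\mathcal Mf(e_j)^2\Big)^{1/2}.
\]
In particular $\int\min(1,q^2W_m^2)\,dE\le4q$. Consequently, for every summable sequence $\epsilon_m>0$,
\begin{equation}\label{sumW}
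\sum_m\epsilon_m^2W_m(E)^2<\infty\quad\text{for a.e. }E .
\end{equation}
\end{lemma}

\begin{proof}
Expanding $1_{S_m}$ in eigenfunctions we get $q^2W_m^2=\sum_j\ell_j^2(E-e_j)^{-2}$, where $\ell_j\geq0$ and $\sum\ell_j^2\le q^2/N_m$. The kernel $\min(1,\ell^2/t^2)$ is even, decreases in $|t|$ and has integral $4\ell$. Hence the left-hand side is at most $4\sum_j\ell_j\mathcal Mf(e_j)$. It remains to apply the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is a relative of Hunt's exponential estimate for the conjugate function \cite{Hunt}. Its proof combines the rising sun lemma of F.~Riesz with the computation of Stein and Weiss \cite{StW}. It is important for us that the exceptional sets increase with $m$.

\begin{lemma}\label{product}
Fix $k\ge0$ and $\kappa>1$. There are closed sets $U_k\subset U_{k+1}\subset\cdots$ of measure at most $\kappa\lambda_{k+1}$ such that $U_m$ depends only on $V|_{B_m}$ and
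\[
|\{E\notin U_m:|s_m/s_k|>\tau\}|\le\frac{\kappa\lambda_{k+1}}{\tau^\kappa-1}\qquad\text{for all }\tau>1 .
\]
\end{lemma}

\begin{proof}
The zeros $z_j$ and the poles $e_j$ of $1-c_rg_r$ interlace, $z_1<e_1<z_2<e_2<\cdots$, and
\[
\frac1{1-c_rg_r(E)}=\prod_j\frac{e_j-E}{z_j-E}.
\]
The set $\{c_rg_r>1\}=\bigcup_j(z_j,e_j)$ has measure at most $c_r$. Put
\[
\xi(t)=\#\{r:k<r\le m,\ c_rg_r(t)>1\}.
\]
Then $\int\xi\le\lambda_{k+1}$, and by Lemma \ref{recursion}
\begin{equation}\label{exp}
\frac{s_m}{s_k}=\exp\int\frac{\xi(t)\,dt}{t-E}\qquad\text{for }E\notin\operatorname{supp}\xi .
\end{equation}

Let $G(t)=\kappa\int_{-\infty}^t\xi-t$, and let $U_m$ be the closure of the set
\[
\{t:G(t')>G(t)\text{ for some }t'>t\}.
\]
This set increases with $\xi$, hence with $m$. The function $G$ is piecewise linear. Its slope is $-1$ where $\xi=0$ and is positive elsewhere. So $U_m$ contains $\operatorname{supp}\xi$ and is a finite union of disjoint intervals $[a_i,b_i]$, on each of which $G\le G(a_i)=G(b_i)$. In particular $|U_m|=\kappa\int\xi$.

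For $E\notin U_m$, integration by parts gives
\[
\int_{a_i}^{b_i}\frac{\kappa\xi(t)-1}{t-E}\,dt=\int_{a_i}^{b_i}\frac{G(t)-G(a_i)}{(t-E)^2}\,dt\le0 .
\]
Together with (\ref{exp}) this yields
\[
\Big(\frac{s_m}{s_k}\Big)^\kappa\le\prod_i\frac{b_i-E}{a_i-E}=:1+F(E).
\]
Since the $a_i$ and the $b_i$ interlace, $F$ is a Stieltjes function. Its mass is $\sum(b_i-a_i)=|U_m|$. Now apply (\ref{boole}).
\end{proof}

\section{Localization}

We return to the random operator (\ref{H}).

\begin{theorem}\label{main}
Let $L$ be a homogeneous hierarchical Laplacian and let $I$ be any subset of $X$. If \textup{(A)} or \textup{(B)} holds, then $H$ has pure point spectrum almost surely.
\end{theorem}

The case (A) rests on a quantitative estimate, which we shall use again in Section 5.

\begin{lemma}\label{key}
Assume \textup{(A)}. For $a\in X$ put $Z_n(E)=\|u_E1_{X\setminus B_n(a)}\|^2\in[0,\infty]$. Then, for $K>0$ and $0\le k\le n$,
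\begin{equation}\label{keyest}
\E\int_{-K}^K\min(1,Z_n)\,dE\le C\big(\lambda_{k+1}+N_k^{1/2}\lambda_{n+1}^{1/3}\big),
\end{equation}
where $C$ depends only on $K$, $\lambda_1$ and the constants in \textup{(A)}.
\end{lemma}

\begin{proof}
Put $\eta=\lambda_{n+1}^{1/3}$. We may assume that $\eta\le1/2$.

\underline{Step I.} We discard four sets of energies.
\begin{itemize}
\item The set $\{\dist(E,\Spec(L))<2\eta\}$. Its measure is at most $\lambda_{k+1}+4\eta(k+1)$, and $k+1\le2N_k^{1/2}$.
\item The set $\{|s_k|>1/\eta\}$. The function $1-s_k=(R_kL_k\delta_a,1_{B_k})$ has the form $\sum\gamma_j/(e_j-E)$ with $\sum|\gamma_j|\le\lambda_1N_k^{1/2}$. So this set has measure at most $8\lambda_1N_k^{1/2}\eta$.
\item The set where $|c_rg_r|>1/6$ for some $r>n$. Its measure is at most $12\lambda_{n+1}$.
\item The set $\bigcup_mU_m$ of Lemma \ref{product}, with $\kappa=8\theta'$. Its measure is at most $\kappa\lambda_{k+1}$.
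\end{itemize}
Their total measure is bounded by the right-hand side of (\ref{keyest}).

\underline{Step II.} Let $J=\{|E|\le K,\ \dist(E,\Spec(L))\ge2\eta\}$. For $m>n$ define
\[
f_m=(s_{m-1}/s_k)^2\quad\text{on }\{E\in J\setminus U_{m-1}:|s_{m-1}/s_k|>2\},
\]
and $f_m=0$ elsewhere. By Lemma \ref{product}, $|\{f_m>\tau\}|\le C\min(1,\tau^{-4\theta'})$ for all $\tau>0$. Hence, for every realization of the potential,
\begin{equation}\label{fm}
\|f_m\|_1+\|f_m\|_{2\theta'}\le C .
\end{equation}
At almost every energy of $[-K,K]$ which was not discarded, (\ref{shell}) gives
\begin{equation}\label{Zn}
\min(1,Z_n)\le\sum_{m>n}(4+f_m)\min(1,\eta^{-2}q_m^2W_m^2).
\end{equation}

\underline{Step III.} The function $f_m$ is determined by the couplings in $B_{m-1}$. The eigenvalues $e_j$ of $H_{m-1}$ in $l^2(S_m)$ are independent of these couplings. Let $J'$ be the $\eta$-neighbourhood of $J$. Outside $J'$ we have $\mathcal Mf_m\le\|f_m\|_1/\eta$. On $J'$ we condition on the couplings in $B_{m-1}$ and apply Lemma \ref{wegner} to $\phi=1_{J'}(\mathcal Mf_m)^2$. The maximal theorem and (\ref{fm}) then give
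\[
\E\,\frac1{N_m}\sum_j\mathcal Mf_m(e_j)^2\le C\eta^{-2}\,\E\big(\|f_m\|_1^2+\|\mathcal Mf_m\|_{2\theta'}^2\big)\le C\eta^{-2}.
\]
By Lemma \ref{weight} with $q=q_m/\eta$, the expected integral of the $m$-th term in (\ref{Zn}) is at most $Cq_m\eta^{-2}$. The sum over $m>n$ is at most $C\lambda_{n+1}\eta^{-2}=C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $a\in I$. We claim that almost surely $u_E\in l^2$ for a.e.\ $E$.

Assume (A). If $u_E\notin l^2$, then $Z_n(E)=\infty$ for all $n$. The claim follows from (\ref{keyest}) by letting $n\to\infty$ and then $k\to\infty$.

Assume (B). By (\ref{boolelog}), $\sum c_n|g_n|<\infty$ a.e. Hence, for every potential,
\begin{equation}\label{sinf}
s_n(E)\ \text{has a finite non-zero limit for a.e. }E .
\end{equation}
The claim now follows from (\ref{shell}) and from (\ref{sumW}) with $\epsilon_m=q_m$.

In both cases the conditional law of $V(a)$ is absolutely continuous. By Lemma \ref{criterion}, almost surely all the measures $\mu_a$, $a\in I$, are pure point. Every function in the continuous subspace of $H$ therefore vanishes on $I$. On this invariant subspace $H$ coincides with $L$, whose spectrum is countable. So the subspace is trivial.
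\end{proof}

\begin{remark}
The theorem carries over to the perfect homogeneous spaces of \cite{BGM}, for instance to the Taibleson--Vladimirov operator on $\mathbb Q_p$. There one takes $V=-\sum\sigma_i1_{B_i}$, where $\{B_i\}$ is any family of distinct balls of the same diameter. By \cite[Lemmas 3.3--3.5]{BGM}, such an operator is the direct sum of an operator with pure point spectrum and an operator of the form (\ref{H}).
\end{remark}

\section{Dynamical localization}

In this section the couplings are independent, and there is a constant $\beta$ such that $|\sigma_a|\le\beta$ and $\rho_a\le\beta$ for all $a\in I$. Then (A) holds with $\theta=2$.

\begin{theorem}\label{dyn}
There is a sequence $\varkappa_n\to0$, depending only on $L$ and $\beta$, such that for every $I\subset X$ and every $x\in X$
\[
\E\sup_{|f|\le1}\|1_{X\setminus B_n(x)}f(H)\delta_x\|^2\le\varkappa_n ,
\]
the supremum being over Borel functions. If $L=\mathrm D^\alpha$, one can take $\varkappa_n=Cp^{-2\gamma n}$ with some $\gamma=\gamma(\alpha)>0$, and therefore
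\[
\sup_{I,\,x}\ \E\sup_{t\in\R}\sum_y\dd(x,y)^\gamma\,|(e^{-itH}\delta_x,\delta_y)|^2<\infty .
\]
\end{theorem}

\begin{proof}
Put $B=B_n(x)$. For a non-random $\xi$ supported in $B$ and a Borel set $\Delta$, consider the seminorm
\[
[\xi]_\Delta=\Big(\E\sup_{|f|\le1_\Delta}\|1_{X\setminus B}f(H)\xi\|^2\Big)^{1/2}\le\|\xi\|,\qquad[\xi]=[\xi]_\R .
\]

\underline{Step I.} Let $a\in I\cap B$. By Lemma \ref{criterion}, almost surely $f(H)\delta_a=\sum_Ef(E)\mu_a(\{E\})u_E$. Splitting the sum according to the size of $Z_n(E)$ we get
\[
\|1_{X\setminus B}f(H)\delta_a\|\le\mu_a(Z_n>1)^{1/2}+\int_{\{Z_n\le1\}}Z_n^{1/2}d\mu_a\le\Big(2\int\min(1,Z_n)\,d\mu_a\Big)^{1/2}.
\]
The function $Z_n$ does not depend on $\sigma_a$. So (\ref{aver}) and Lemma \ref{key} with $K=\lambda_1+\beta$ give
\begin{equation}\label{eps}
[\delta_a]\le\varepsilon_n:=C\min_{k\le n}\big(\lambda_{k+1}+N_k^{1/2}\lambda_{n+1}^{1/3}\big)^{1/2}.
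\end{equation}
Clearly $\varepsilon_n\to0$. For $\mathrm D^\alpha$ the convergence is exponential.

\underline{Step II.} Let $j\le n$. We have $(H-\lambda_j)Q_j\xi=VQ_j\xi$, and the right-hand side is supported in $I\cap B$. Since $\|Q_j\xi\|_1\le2\|\xi\|_1$, (\ref{eps}) implies
\begin{equation}\label{away}
[Q_j\xi]_\Delta\le2\beta\varepsilon_n\|\xi\|_1/\dist(\lambda_j,\Delta).
\end{equation}

\underline{Step III.} For $j\le n$ we find a function $\xi_j$ supported in $I\cap B_j(x)$ such that $\|\xi_j\|_1\le N_j$ and $[Q_j\delta_x]=[Q_j\xi_j]$.

If $B_{j-1}(x)$ contains a point $a\in I$, take $\xi_j=\delta_a$. Otherwise choose one point in each ball of rank $j-1$ inside $B_j(x)$, taking a point of $I$ whenever possible. Denote the chosen points by $a_1,\dots,a_{d'}\in I$ and $y_1,\dots,y_d\notin I$, and put $\xi_j=-d^{-1}\sum\delta_{a_i}$. The operator $Q_j$ annihilates $\sum\delta_{a_i}+\sum\delta_{y_i}$, so
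\[
Q_j(\delta_x-\xi_j)=P_{j-1}\Big(\delta_x-d^{-1}\sum\delta_{y_i}\Big).
\]
This function is supported in $B$ and vanishes on $I$. It thus solves $H\phi=\lambda_j\phi$, and its seminorm is zero.

\underline{Step IV.} Let $j\le k\le l\le n$. Put $\eta_l=\frac12\min_{r\le l}c_r$ and $\Delta=(\lambda_j-\eta_l,\lambda_j+\eta_l)$. On $\R\setminus\Delta$ we apply (\ref{away}) to $Q_j\xi_j$. On $\Delta$ we write
\[
Q_j\xi_j=\xi_j-P_l\xi_j-\sum_{i\le l,\ i\ne j}Q_i\xi_j
\]
and use (\ref{eps}), (\ref{away}) and $\|P_l\xi_j\|\le N_l^{-1/2}\|\xi_j\|_1$. Since $\delta_x=P_k\delta_x+\sum_{j\le k}Q_j\delta_x$, we arrive at
\[
[\delta_x]\le N_k^{-1/2}+kN_k\Big(N_l^{-1/2}+\varepsilon_n\big(1+2\beta l/\eta_l\big)\Big).
\]
Letting $n$, $l$ and $k$ tend to infinity, in this order, proves the first statement. For $\mathrm D^\alpha$ take $l=4k$ and $k=\lfloor\epsilon n\rfloor$ with a small $\epsilon=\epsilon(\alpha)>0$. The right-hand side then decays exponentially in $n$. The moment bound follows by summation over $n$.
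\end{proof}

\section{Decay of eigenfunctions}

\begin{theorem}\label{decay}
Let $L=\mathrm D^\alpha$, let $I$ be arbitrary, and let the couplings be as in \textup{(B)}. Almost surely the following holds.

$(i)$ The eigenspaces of $H$ with eigenvalue in $\Spec(L)$ are spanned by finitely supported functions. All other eigenvalues are simple, and their eigenfunctions satisfy
\begin{equation}\label{moment}
\sum_y\dd(0,y)^\gamma\,|\psi(y)|^2<\infty
\end{equation}
for all $0<\gamma<2\alpha$.

$(ii)$ If $I=X$ and the couplings are i.i.d.\ with a bounded, compactly supported density $\rho$, then no eigenfunction satisfies \textup{(\ref{moment})} with $\gamma=2\alpha$.
\end{theorem}

\begin{proof}
$(i)$ Fix $a\in I$. By (\ref{u}) and (\ref{sinf}), for a.e.\ $E$ the norm $\|u_E1_{S_m}\|$ is comparable to $N_m^{-\alpha}W_m$ as $m\to\infty$. So $u_E$ satisfies (\ref{moment}) if and only if
\begin{equation}\label{Wgamma}
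\sum_mN_m^{\gamma-2\alpha}W_m(E)^2<\infty .
\end{equation}
For $\gamma<2\alpha$ this holds for a.e.\ $E$ by (\ref{sumW}). By (\ref{aver}), the exceptional energies almost surely carry no mass of $\mu_a$. An eigenfunction with eigenvalue outside $\Spec(L)$ is non-zero at some $a\in I$, and so Lemma \ref{criterion} applies to it.

Almost surely we also have $\mu_a(\Spec(L))=0$ for all $a\in I$. An eigenfunction with eigenvalue in $\Spec(L)$ then vanishes on $I$ and lies in the range of some $Q_j$. Its restrictions to the balls of rank $j$ lie in the same eigenspace.

$(ii)$ Choose $K$ with $\|H\|,\|H_m\|\le K$. For fixed $E$ the variables $W_m(E)$ are independent, so the event $\sum W_m^2<\infty$ has probability $0$ or $1$. Let $A$ be the set of $E\in[-K,K]$ where it has probability $1$. By (\ref{Wgamma}) and (\ref{aver}), it suffices to prove that $\E\mu_a(A)=0$.

Fix $\epsilon,\tau>0$. Call an eigenvalue of $H_m$ in $l^2(B_m)$ \emph{weak} if the projection of $1_{B_m}$ on its eigenspace has norm less than $\epsilon$. An eigenvalue outside $\mathcal N$ is simple with eigenfunction $u_m$, and it is weak when $|s_m|<\epsilon\|u_m\|$. By homogeneity and (\ref{aver}), the expected number of weak eigenvalues is at most $N_m\delta(\epsilon)$, where
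\[
\delta(\epsilon)=\|\rho\|_\infty\,\E\,\big|\{|E|\le K:\inf_m|s_m|/\|u_m\|<\epsilon\}\big| .
\]
By (\ref{sinf}) and the convergence $u_m\to u_E$ in $l^2$, we have $\delta(\epsilon)\to0$ as $\epsilon\to0$.

Let $Y(E)$ be the number of eigenvalues within distance $\tau/N_m$ of $E$, and $Y'(E)$ the number of weak ones among them. Then $\int\E Y'dE\le2\tau\delta(\epsilon)$. Minami's estimate \cite{Min}, which holds for any background matrix \cite{CGK}, states that
\[
\E\,Y(Y-1)\le(2\pi\tau\|\rho\|_\infty)^2 .
\]
The averaged spectral measures of $\delta_a$ for $H_m$ have densities bounded by $\|\rho\|_\infty$ and converge weakly to $\E\mu_a$. The averages of $1_A$ over intervals of length $2\tau/N_m$ converge to $1_A$ in $L^1$. By homogeneity it follows that $\int_A\E Y\,dE\to2\tau\,\E\mu_a(A)$.

If $Y>Y'$, then $\|(H_m-E)^{-1}1_{B_m}\|\ge\epsilon N_m/\tau$. The indicator of the event $Y>Y'$ is at least $Y-Y(Y-1)-Y'$. Since $S_{m+1}$ contains a ball of rank $m$, we obtain
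\[
\liminf_{m\to\infty}\int_A\mathbb P\Big(W_{m+1}\ge\frac{\epsilon}{p\tau}\Big)dE\ge2\tau\,\E\mu_a(A)-C\tau^2-2\tau\delta(\epsilon).
\]
The left-hand side is zero by the definition of $A$. Divide by $\tau$ and let $\epsilon,\tau\to0$.
\end{proof}

\section{Singular continuous spectrum}

Throughout this section $X=\{0,1,2,\dots\}$ with $N_r=p^r$, and $a=0$. No operator $L+V$ has absolutely continuous spectrum \cite[Corollary 2.1]{SW2}. So in both examples it is enough to show that $\mu_0$ is not pure point.

\subsection{Bernoulli couplings}

\begin{theorem}\label{bern}
Let $L=\mathrm D^\alpha$, and let the couplings be i.i.d.\ with a law whose support is a finite set $\mathcal S\subset(0,\infty)$. There is a set $I$ such that $H$ has non-empty singular continuous spectrum almost surely.
\end{theorem}

The mechanism is tunnelling between copies of a cluster at infinitely many scales, as in the work of Jona-Lasinio, Martinelli and Scoppola \cite{JMS}. There is an additional obstacle here. Two copies in symmetric position produce a finitely supported eigenfunction, which no later cluster can affect. We have to exclude all such degeneracies.

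For $\sigma>0$ the operator $L-\sigma\delta_0$ has an eigenvalue in $(\lambda_2,\lambda_1)$ whose eigenfunction does not vanish at $0$ \cite[Theorem 4.3]{BGM}. Fix a compact interval $J\subset(\lambda_2,\lambda_1)$ whose interior contains these eigenvalues for all $\sigma\in\mathcal S$. By strong convergence, there is $n_0$ such that
\begin{equation}\label{massJ}
\mu_0(J)>0\quad\text{for all values of the couplings, whenever }I\cap B_{n_0}=\{0\}.
\end{equation}
Put $C_0=\max\mathcal S/\dist(J,\Spec(L))$. At two points at distance $p^r$, the kernel of $(L-E)^{-1}$ equals
\[
\mathcal R_r(E)=\sum_{j\ge r}\frac{c_j}{N_j(\lambda_j-E)(\lambda_{j+1}-E)} .
\]
For $E\in J$ and $r\ge2$ this quantity decreases strictly in $r$ and is comparable to $p^{-(1+\alpha)r}$. Its derivative in $E$ tends to zero uniformly on $J$.

For a finite set $F$ with given couplings, put $\varsigma_F=\sum_{b\in F}\sigma_b\delta_b$. Let $H_F$ be the operator (\ref{H}) with $I=F$, and let
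\[
\tau_F(E)=\sum_{b\in F}\sigma_b+\big((H_F-E)^{-1}\varsigma_F,\varsigma_F\big).
\]
This function is meromorphic off $\Spec(L)$, has simple poles, and tends to $\sum\sigma_b$ as $E\to-\infty$.

For a function $\psi$, define $\psi_F=(L-E)^{-1}(\varsigma_F\psi)$ and the \emph{charge} $z_F=\sum_{b\in F}\sigma_b\psi(b)$. Suppose that $\psi-\psi_F$ equals a constant $h$ on $F$. Then
\begin{equation}\label{field}
(H_F-E)\psi_F=h\varsigma_F,\qquad z_F=h\sum_{b\in F}\sigma_b+(\psi_F,\varsigma_F).
\end{equation}
Hence $z_F=\tau_F(E)h$ if $E$ is not a pole of $\tau_F$, and $E$ is not a pole if $h\ne0$.

Suppose that all distances between points of $F$ and points of $F'$ equal $p^r$, and put $\varrho=\mathcal R_r(E)$. Apply (\ref{field}) to $\psi=1+(H_{F\cup F'}-E)^{-1}\varsigma_{F\cup F'}$ with large negative $E$. We get $z_F=\tau_F(1+\varrho z_{F'})$, $z_{F'}=\tau_{F'}(1+\varrho z_F)$ and $\tau_{F\cup F'}=z_F+z_{F'}$. Thus, as meromorphic functions,
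\begin{equation}\label{union}
\tau_{F\cup F'}=\frac{\tau_F+\tau_{F'}+2\varrho\,\tau_F\tau_{F'}}{1-\varrho^2\tau_F\tau_{F'}} .
\end{equation}
As a M\"obius function of $\tau_F$, the right-hand side has determinant $(1+\varrho\tau_{F'})^2$.

Call a finite set $F\ni0$ \emph{admissible} if, for all couplings in $\mathcal S^F$, every eigenfunction of $H_F$ with eigenvalue in $J$ and zero charge vanishes at $0$. The set $\{0\}$ is admissible.

\begin{lemma}\label{step}
Let $F\subset B_n$ be admissible and let $\epsilon>0$. There are $n'>n$, an admissible set $F'\subset B_{n'}$ with $F'\cap B_n=F$, and an event of probability at least $1-\epsilon$ determined by the couplings in $F'$, with the following property. On this event, if $I\cap B_{n'}=F'$, then every normalized eigenfunction $\psi$ of $H$ with eigenvalue in $J$ and $|\psi(0)|\ge\epsilon$ satisfies
\begin{equation}\label{tunnel}
\|\psi1_{F'\setminus F}\|\ge|\psi(0)|/(2C_0).
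\end{equation}
\end{lemma}

\begin{proof}
Choose a finite set $G$ with $\#G\cdot\min\mathcal S>\#F\cdot\max\mathcal S$. Then $\tau_G\not\equiv\tau_F$ for all couplings. Let $F'=F_0\cup\dots\cup F_M$, where
\[
F_0=F,\qquad F_1=G+p^{r_1-1},\qquad F_i=F+p^{r_i-1}\quad(2\le i\le M).
\]
Our event is that one of $F_2,\dots,F_M$ carries the same couplings as $F$. Fix $M$ so large that its probability is at least $1-\epsilon$.

With a large integer $\ell$ we take $r_i=(2M+i)\ell$ for $i\ge2$. The rank $r_1\in[2M\ell,(2M+1)\ell]$ will be chosen below. For $i<j$ the sets $F_i$ and $F_j$ are at distance $p^{r_j}$. Put $\varrho_i=\mathcal R_{r_i}(E)$. Uniformly in $E\in J$ and in $r_1$,
\begin{equation}\label{scales}
\varrho_1\to0,\qquad\varrho_{i+1}/\varrho_i\to0,\qquad\varrho_1^2/\varrho_M\to0\qquad(\ell\to\infty).
\end{equation}
We use the subscript $i$ for $F_i$, and the subscript $<i$ for $F_0\cup\dots\cup F_{i-1}$. Up to an isometry of $X$, the operators $H_{F_i}$ do not depend on $\ell$. In particular the functions $\tau_i$ belong to a fixed finite family. Let $\mathcal P$ be the finite set of their poles in $J$.

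\textbf{Claim 1.} \emph{For large $\ell$ one can choose $r_1$ so that $F'$ is admissible.}

Suppose that $F'$ is not admissible, and let $i\geq1$ be the first index for which $F_{<i}\cup F_i$ is not. For some couplings, the operator of this set has an eigenfunction $\psi=\psi_{<i}+\psi_i$ with eigenvalue $E\in J$, $\psi(0)\ne0$ and $z_{<i}=-z_i$. If $z_i=0$, then $\psi_{<i}$ contradicts the admissibility of $F_{<i}$. So $z_i\ne0$, and (\ref{field}) gives
\begin{equation}\label{bad}
\tau_{<i}(E)=\tau_i(E)=-1/\varrho_i .
\end{equation}
It is thus enough to exclude (\ref{bad}). For $i=1$ it is impossible when $\ell$ is large, because $\tau_0-\tau_1$ has finitely many zeros in $J$ and $\varrho_1\to0$.

Let $i\ge2$. The equation $1/\tau_i(E)=-\varrho_i$ does not involve $r_1$. For large $\ell$ it has at most one solution near each point of $\mathcal P$ and no other solutions in $J$. At a solution, $\dist(E,\mathcal P)$ is comparable to $\varrho_i$. Hence all $\tau_j(E)$ are finite and non-zero. By (\ref{scales}), also $1+\varrho_j\tau_j(E)\ne0$ for $2\le j<i$.

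By (\ref{union}), $\tau_{<i}(E)$ is then the image of $\tau_{<2}(E)$ under an invertible M\"obius map which does not involve $r_1$. So (\ref{bad}) prescribes the value $\tau_{<2}(E)\in\R\cup\{\infty\}$. By (\ref{union}) again, this leaves at most two values of $\varrho_1$, hence of $r_1$. The number of choices of the couplings, of $i$ and of $E$ is bounded independently of $\ell$, whereas $r_1$ has $\ell+1$ possible values. This proves Claim 1.

Now choose $n'\ge r_M$ with $p^{-n'/2}\le\min_J\varrho_M^2$.

\textbf{Claim 2.} \emph{For large $\ell$, inequality \textup{(\ref{tunnel})} holds on our event.}

Otherwise take a sequence of counterexamples with $\ell\to\infty$. We may assume that the couplings on the clusters are fixed and that the eigenvalues $E$ converge to some $E_0\in J$. We have $\|\psi_i\|\le C_0\|\psi1_{F_i}\|$. The function $\psi-\sum\psi_i=(L-E)^{-1}(-V\psi1_{X\setminus B_{n'}})$ is constant on $B_{n'}$ and has norm at most $C_0$. Hence (\ref{field}) holds for $F_i$ with
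\[
h=h^{(i)}=\sum_{j\ne i}\varrho_{\max(i,j)}z_j+O(\varrho_M^2)=O(\varrho_1).
\]
Let $\phi_i$ be the projection of $\varsigma_i$ on $\ker(H_{F_i}-E_0)$, and put $y_i=(\psi_i,\phi_i)$. The point $E_0$ is not in the essential spectrum of $H_{F_i}$. So, by (\ref{field}), the distance from $\psi_i$ to this kernel tends to zero, and
\begin{equation}\label{yi}
z_i=y_i+o(1),\qquad(E_0-E)y_i=h^{(i)}\|\phi_i\|^2 .
\end{equation}
Since $F$ is admissible, the elements of $\ker(H_F-E_0)$ orthogonal to $\phi_0$ vanish at $0$. Therefore $\phi_0\ne0$ and $\epsilon\le|\psi(0)|\le|y_0|/\|\phi_0\|+o(1)$.

On our event there is a first index $j\ge1$ with $\phi_j\ne0$. For $0<i<j$ the function $\tau_i$ is regular at $E_0$, so $z_i=O(\varrho_1)$. By (\ref{scales}),
\[
h^{(0)}=\varrho_j(y_j+o(1)),\qquad h^{(j)}=\varrho_j(y_0+o(1)).
\]
By (\ref{yi}), $h^{(0)}\|\phi_0\|^2y_j=h^{(j)}\|\phi_j\|^2y_0$. Dividing by $\varrho_j$ we obtain
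\[
C_0^2\|\psi1_{F_j}\|^2\ge\|\psi_j\|^2\ge\frac{y_j^2}{\|\phi_j\|^2}=\frac{y_0^2}{\|\phi_0\|^2}+o(1)\ge\psi(0)^2+o(1).
\]
This contradicts the failure of (\ref{tunnel}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bern}]
Start from $\{0\}\subset B_{n_0}$ and apply Lemma \ref{step} repeatedly, with $\epsilon=2^{-\nu}$ at stage $\nu$. Let $I$ be the union of the resulting sets. Almost surely all but finitely many of the events occur. A normalized eigenfunction with eigenvalue in $J$ and $\psi(0)\ne0$ would then satisfy (\ref{tunnel}) on infinitely many disjoint sets, which is impossible. So $\mu_0$ has no atoms in $J$, while $\mu_0(J)>0$ by (\ref{massJ}).
\end{proof}

\subsection{Couplings without uniform regularity}

\begin{theorem}\label{nonuniform}
There are a homogeneous hierarchical Laplacian $L$ and independent couplings $\sigma_x$, $x\in X$, each uniformly distributed on an interval, such that $H$ has non-empty singular continuous spectrum with positive probability.
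\end{theorem}

\begin{proof}
We take $p=100$ and make the lower bound in (\ref{shell}) large. We prescribe $V+\lambda_1$ rather than $V$, so that $H_n$ involves only $c_1,\dots,c_n$.

For a ball $B$ of rank $r$ put $G_B(E)=N_r^{-1}((H_r-E)^{-1}1_B,1_B)$. Let $\overline G$ be the mean of these functions over the $p$ balls of rank $r-1$ in $B$. Then
\begin{equation}\label{GB}
G_B=\frac{\overline G}{1-c_r\overline G},\qquad G_B'=N_r^{-1}\|(H_r-E)^{-1}1_B\|^2 .
\end{equation}
Adding a constant to the potential translates $G_B$. A constant potential gives $G_B=1/(x-E)$, with any $x$ we wish.

The construction proceeds in stages. Suppose that $c_1,\dots,c_k$, where $k\geq1$, and the laws of the couplings in $B_k\setminus\{0\}$ have been chosen. For the first stage we take $k=1$, $c_1=1$ and any uniform laws. Given $0<\epsilon\le1/2$ and a large integer $M$, put
\[
c_r=c:=\epsilon/M\qquad\text{for }k<r\le k+2M .
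\]
Constants below may depend on $k$, $c_k$ and $\epsilon$, but not on $M$.

\underline{Step I.} \emph{For $M\le i<2M$ there is a potential on a ball $B$ of rank $k+i$ such that $G_B'\ge M^2p^i/C$ a.e.\ on $[1/M,2/M]$.}

We use cotangent values, as in the Maryland model \cite{GFP}. For non-real $\gamma$ write
\[
\langle\gamma,\Theta\rangle=\operatorname{Re}\gamma+\operatorname{Im}\gamma\,\cot\Theta=\operatorname{Im}(\gamma e^{\mathrm i\Theta})/\operatorname{Im}e^{\mathrm i\Theta}.
\]
If $f$ is a real M\"obius map with denominator $D$, then
\begin{equation}\label{cot}
f(\langle\gamma,\Theta\rangle)=\langle f(\gamma),\Theta+\arg D(\gamma)\rangle,\qquad
\frac1p\sum_{j=0}^{p-1}\langle\gamma,\Theta+\pi j/p\rangle=\langle\gamma,p\Theta\rangle .
\end{equation}
The first identity is immediate from the definition. The second is the multiplication formula for the cotangent.

In a ball of rank $k$, give half of the sub-balls the function $1/(v-E)$ and the other half the function $-1/E$. By (\ref{GB}), this ball has the function $-1/(c_k+z)$, where $z=2E+2E^2/(v-2E)$. In a ball of rank $k+1$, let half of the sub-balls be of this kind, and give the other half the function $1/(b-E)$. Then
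\[
\overline G=\frac12\Big(\frac1{b-E}-\frac1{c_k+z}\Big).
\]
We choose $b$ by $1/b=2/(ic)+1/c_k$. Note that $ic\in[\epsilon,2\epsilon]$.

As a function of $v$, $\overline G$ is a M\"obius map with pole $v_*=2E-2E^2/(c_k+2E)$. Let $1/\zeta$ be its value at $v=\mathrm i/M$, and put $\vartheta=\arg(\mathrm i/M-v_*)$. For $v=M^{-1}\cot\phi$ we then have $\overline G=\langle1/\zeta,\phi+\vartheta\rangle$.

At each further level we join $p$ balls whose parameters $\phi$ are shifted so that their phases differ by $\pi j/p$, $0\le j<p$. Taking $\phi/\pi$ irrational keeps all values of $v$ finite. By (\ref{GB}), (\ref{cot}) and induction, the ball of rank $k+i$ has
\[
G_B=\Big\langle\frac1{\zeta-ic},\Theta\Big\rangle,\qquad
\Theta=p^{i-1}(\phi+\vartheta)+\sum_{j=1}^ip^{i-j}\arg\frac{\zeta-jc}{\zeta-(j-1)c}.
\]

Let $E\in[1/M,2/M]$. At $v=\mathrm i/M$, both $|z|$ and $|\operatorname{Im}z|$ are comparable to $1/M$, and $z'=O(1)$. Hence
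\[
\zeta=ic+O(1/M),\qquad|\operatorname{Im}\zeta|\asymp1/M,\qquad\zeta'=O(1),\qquad|\vartheta'|\asymp M .
\]
The derivative of $\arg(\zeta-jc)$ is $O(1)$ for $j\le M/2$ and is $O(M)$ for all $j$. So $\Theta'=p^{i-1}(\vartheta'+O(1))$. The number $\gamma=1/(\zeta-ic)$ satisfies $|\operatorname{Im}\gamma|\asymp M$ and $\gamma'=O(M^2)$. Therefore
\[
G_B'\ge\big(|\Theta'\operatorname{Im}\gamma|-2|\gamma'|\big)/\sin^2\Theta\ge M^2p^i/C .
\]

\underline{Step II.} For $k<r\le k+2M$ put
\[
x_r=2-(r-k)/M,\qquad\Delta_r=[x_r-2/M,\ x_r-1/M].
\]
The set $S_r$ consists of $p-1$ balls of rank $r-1$. Give $p-2$ of them the function $1/(x_r-E)$. If $r\le k+M$, put any potential on the remaining ball. If $r>k+M$, put on it the potential of Step I, shifted so that the estimate holds on $\Delta_r$. By (\ref{GB}),
\begin{equation}\label{Wlarge}
c\,W_m\ge1/C\quad\text{a.e. on }\Delta_m,\qquad k+M<m\le k+2M .
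\end{equation}
These intervals $\Delta_m$ cover $[0,1-2/M]$.

Whatever the potential on $B_k$, we have
\[
c\,g_r=(1-2/p)\frac{c}{x_r-E}+F_r ,
\]
where $F_r$ is a Stieltjes function of mass at most $2c/p$. Let $E\in\Delta_m$ with $m>k+M$. For $k<r\le m$ the numbers $c/(x_r-E)$ lie in $(0,\epsilon]$, and their sum is at least $\epsilon(\log M-1)$.

By (\ref{boole}), all $|F_r|$ are at most $1/2$ outside a set of measure $16\epsilon/p$. By (\ref{boolelog}), for large $M$,
\[
\int_0^1\sum_r\min(1,|F_r|)\,dE\le(9\epsilon/p)\log M .
\]
So $\sum_r|F_r|\le\frac\epsilon2\log M$ outside a further subset of $[0,1]$ of measure at most $18/p$. We now use $1-y\le e^{-y}$ in Lemma \ref{recursion}, together with (\ref{Wlarge}). For large $M$ we find that
\[
\max_{k<m\le k+2M}c_m|s_m|W_m\ge|s_k|M^{\epsilon/3}/C
\]
on a subset of $[0,1]$ of measure at least $1/2$.

\underline{Step III.} At stage $\nu$ take $\epsilon=2^{-\nu}$. The function $s_k$ does not vanish and does not depend on $M$. So we can choose $M$ such that the set of pairs $(\omega,E)$, $E\in[0,1]$, where the last maximum exceeds $\nu$ has measure greater than $1/3$.

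Now replace each new value of the potential by an independent variable, uniformly distributed on a short interval around that value. For a.e.\ $(\omega,E)$ the maximum is continuous at the chosen values. By Fatou's lemma, the measure remains greater than $1/3$ if the intervals are short enough. This completes the stage.

The resulting sequence $c_r$ is summable. The random set
\[
\Delta=\{E\in\mathcal E\cap[0,1]:\limsup_mc_m|s_m|W_m=\infty\}
\]
does not depend on $V(0)$, and $\E|\Delta|\ge1/3$. By (\ref{shell}) and Lemma \ref{criterion}$(i)$, the measure $\mu_0$ has no atoms in $\Delta$. By (\ref{aver}), $\E\mu_0(\Delta)>0$ if $V(0)$ is uniformly distributed on a long enough interval.
\end{proof}

\end{document}
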